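\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\newcommand{\supe}{\supseteq}
\newcommand{\es}{\emptyset}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\Y}{\mathcal Y}
\newcommand{\NN}{\mathcal N}
\newcommand{\Pow}{\mathcal P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cc}{\mathfrak c}

\title{Matroids with countable and uncountable bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that the equation $2^{\aleph_0}=2^{\aleph_1}$ alone implies that some matroid has both a countable and an uncountable base. This determines exactly when Higgs's equicardinality theorem of 1969 holds for matroids with a countable base, provided that $2^{\aleph_0}<\aleph_{\omega_1}$. We also construct, in ZFC, a uniform matroid whose bases and cobases are all uncountable.
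\end{abstract}

\section*{Introduction}

Any two bases of a vector space have the same cardinality, and the same is true in every finitary matroid. For infinite matroids in general, as axiomatized by Bruhn, Diestel, Kriesell, Pendavingh and Wollan~\cite{Axioms}, it remains true if one of the bases is finite. The first case in doubt is therefore the following:

\begin{itemize}
\item[\rm (EC)] If a matroid has a countable base, then all its bases are countable.
\end{itemize}

In 1969 Higgs~\cite{Higgs} deduced the equicardinality of bases from the generalized continuum hypothesis, and asked whether that hypothesis could be dropped. Bowler and Geschke~\cite{BG} showed that it cannot simply be omitted: consistently, there is a uniform matroid with two bases of different sizes. Equicardinality is thus independent of ZFC.

The two halves of this independence result rest on assumptions of different kinds. Higgs counts subsets. Bowler and Geschke choose their bases one at a time, each sufficiently generic over the earlier ones, and such sets are supplied by forcing or by fragments of Martin's Axiom. This leaves open what the truth of (EC) depends on. Does a counterexample need generic sets? Or does it exist as soon as a countable set has as many subsets as an uncountable one?

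We show that the latter is the case. If $2^{\aleph_0}=2^{\aleph_1}$, then (EC) fails. No further assumption is needed. Combined with known arguments in the other direction, this gives
$$\text{(EC)}\quad\Longleftrightarrow\quad 2^{\aleph_0}<2^{\aleph_1}$$
whenever $2^{\aleph_0}<\aleph_{\omega_1}$. The proviso concerns only the implication from right to left. We do not know whether it can be removed, and we do not settle the corresponding problem for two uncountable bases.

The closest earlier construction that avoids generic sets is a recent one by OpenAI~\cite{OpenAI}. It produces in ZFC a uniform matroid of infinite rank and corank on a countable set, whose existence had been left open in~\cite{BG,GJ}. We borrow its division into two layers: equivalence classes modulo an ideal are selected by recursion, and bases are then selected inside each class by the limiting behaviour of a numerical sequence. Both layers in~\cite{OpenAI} use densities in a sequence of finite blocks that exhausts the ground set, so both have to be replaced here.

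The idea that makes a construction possible comes from~\cite{Axioms}. The axioms given there never compare cardinalities. They measure one set against another by relative rank, and they deal with limits by asking for maximal independent sets in every interval of subsets. Accordingly, we shall assign to every set its rank relative to a base, an integer or~$\pm\infty$, and all we have to secure is an intermediate value property. Nothing in this property prevents a countable and an uncountable set from both receiving the value~$0$.

There are two difficulties. The first concerns sets with an uncountable difference. A recursion as in~\cite{BG} would require that any fewer than $2^{\aleph_1}$ uncountable subsets of $\omega_1$ can be split by a single set, and we know of no proof of this in ZFC. We shall instead assign a `depth' to every uncountable set, and keep the two differences between any two selected sets at equal depths. Each step of the recursion then has to split only sets of bounded depth, which can be done. The second difficulty concerns countable differences. These have to be weighed in such a way that every uncountable set contains a countable set that outweighs any given one.

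Section~\ref{results} states the results. Section~\ref{signs} reduces the matroid axioms to the intermediate value property. Sections \ref{uncountable} and~\ref{countable} deal with the two difficulties, and Section~\ref{proofs} puts the pieces together. Section~\ref{converse} contains the converse and discusses what remains open.

Matroid terminology follows~\cite{Axioms}, and set-theoretic terminology follows~\cite{Jech}. We work in ZFC throughout. The power set of $E$ is~$\Pow(E)$, and we write $\cc:=2^{\aleph_0}$ and $\theta:=2^{\aleph_1}$. An ordinal is the set of its predecessors, and a \emph{club} is a closed unbounded subset of~$\omega_1$. Given an ideal~$\J$ of sets, $X$ and $Y$ lie in the same \emph{$\J$-class} if $X\sd Y\in\J$. We abbreviate $X\cup\{x\}$ to~$X+x$.

\section{Statement of results}\label{results}

A \emph{matroid} on a set $E$ is given by a family $\I\sub\Pow(E)$ of \emph{independent} sets that satisfies the following axioms~\cite{Axioms}. The maximal members of $\I$ are its \emph{bases}.
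\begin{itemize}\itemsep=0pt
\item[\rm (I1)] The empty set is independent.
\item[\rm (I2)] Subsets of independent sets are independent.
\item[\rm (I3)] If $I$ is independent but not a base, and $B$ is a base, then $I+x$ is independent for some $x\in B\sm I$.
\item[\rm (IM)] Every independent subset of a set $X\sub E$ extends to a maximal independent subset of~$X$.
\end{itemize}
The complements of the bases are the \emph{cobases}. A matroid is \emph{uniform} if exchanging any element of a base for any element outside it always yields a base.

\begin{theorem}\label{main}
If $2^{\aleph_0}=2^{\aleph_1}$, there is a uniform matroid whose ground set is the disjoint union of a base of size~$\aleph_0$ and a base of size~$\aleph_1$.
\end{theorem}

The hypothesis enters only in the last step of the proof. Without it we obtain the following.

\begin{theorem}\label{zfc}
There is a uniform matroid on $\omega_1$ whose bases and cobases are all uncountable.
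\end{theorem}

Together with Proposition~\ref{higgs}, Theorem~\ref{main} yields the characterization announced above.

\begin{corollary}\label{equivalence}
Assume that $\cc<\aleph_{\omega_1}$, or that $\cc$ is regular and $0^\#$ does not exist. Then {\rm(EC)} holds if and only if $2^{\aleph_0}<2^{\aleph_1}$.
\end{corollary}

We shall use the following classical facts; see~\cite{Jech,Kunen} for the first three.
\begin{itemize}\itemsep=0pt
\item[\rm (F1)] Every infinite set $X$ has a \emph{free family} of $2^{|X|}$ subsets. This means that the intersection of finitely many members with the complements of finitely many other members is never empty. (The usual term is `independent family'.)
\item[\rm (F2)] There is a partition of $\omega_1$ into $\aleph_1$ stationary sets.
\item[\rm (F3)] There are injections $e_\delta\colon\delta\to\N$, for $\delta<\omega_1$, such that $e_\gamma$ and $e_\delta$ agree at all but finitely many points of $\gamma$ whenever $\gamma<\delta$.
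\item[\rm (F4)] A finitely additive probability measure on a subalgebra of a Boolean algebra extends to the whole algebra. This is a consequence of the Hahn--Banach theorem.
\end{itemize}

\section{Sign functions}\label{signs}

Let $\J$ be an ideal on~$E$. A map $\sigma\colon\Pow(E)\to\{-1,0,1\}$ is a \emph{sign function modulo~$\J$} if it satisfies the following:
\begin{itemize}\itemsep=0pt
\item[\rm (S1)] $\sigma$ is constant on $\J$-classes, and $\sigma(X)\le\sigma(Y)$ whenever $X\sub Y$.
\item[\rm (S2)] If $X\sub Y$ and $\sigma(X)=\sigma(Y)=0$, then $Y\sm X\in\J$.
\item[\rm (SM)] If $I\sub X$ and $\sigma(I)\le 0\le\sigma(X)$, then $\sigma(B)=0$ for some $B$ with $I\sub B\sub X$.
\end{itemize}
The next lemma is a reformulation of the description of uniform matroids by Bowler and Geschke~\cite{BG}.

\begin{lemma}\label{matroid}
Let $\sigma$ be a sign function on $E$ modulo the finite sets. Let $\T$ consist of one set from each class on which $\sigma$ vanishes, and assume that some set in $\T$ is infinite and has infinite complement. Then there is a uniform matroid on $E$ whose bases are the sets $B$ with $|B\sm T|=|T\sm B|<\infty$ for some $T\in\T$.
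\end{lemma}

\begin{proof}
If $X$ lies in the class of $T\in\T$, put $h(X):=|X\sm T|-|T\sm X|$. If $\sigma(X)=\pm1$, put $h(X):=\pm\infty$. By (S1) and~(S2), the function $h$ is monotone, $h(X+x)=h(X)+1$ for all $x\notin X$, and $h(\es)=-\infty$ and $h(E)=\infty$.

We claim that whenever $I\sub X$ and $h(I)\le0\le h(X)$, some $B$ between $I$ and $X$ has $h(B)=0$. By (SM), some $Z$ between them has finite~$h(Z)$. If $h(Z)\ge0$, then $Z\sm I$ has at least $h(Z)$ elements, and we delete that many of them from~$Z$. If $h(Z)<0$, we similarly add $-h(Z)$ elements of $X\sm Z$.

Let $\I:=\{\,I\mid h(I)\le0\,\}$. Then (I1) and (I2) hold. If $h(I)<0$, then $I\ne E$, and $I+x\in\I$ for every $x\notin I$. If $h(I)=0$, then $I$ is maximal in~$\I$. So the bases are as stated, and they are closed under exchanging one element. In (I3) we have $h(I)<h(B)$, so $B\sm I$ is non-empty, and any of its elements will do. In (IM) we take $X$ itself if $h(X)\le0$, and otherwise the set $B$ from the claim.
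\end{proof}

\section{Uncountable differences}\label{uncountable}

In this section we construct a sign function on $\omega_1$ modulo the countable sets.

\subsection{The depth of a set}

\begin{lemma}\label{measure}
There are a finitely additive probability measure $m$ on $\Pow(\omega_1)$ under which all clubs have measure~$1$, and a family $(S_i\mid i\in\Lambda)$ of subsets of $\omega_1$ with $|\Lambda|=\theta$, that have the following property. For every $W\sub\omega_1$ there is a countable set $\Lambda(W)\sub\Lambda$ such that
\begin{equation}\label{half}
m(W\cap U\cap S_i)=\tfrac12\, m(W\cap U)
\end{equation}
whenever $i\notin\Lambda(W)$ and $U$ lies in the algebra generated by the $S_j$ with $j\ne i$.
\end{lemma}

\begin{proof}
Take a partition as in~(F2), apply (F1) to the set of its classes, and let the $S_i$ be the corresponding unions of classes. Modulo the non-stationary sets, the $S_i$ freely generate a Boolean algebra. Give this algebra the measure under which the $S_i$ are stochastically independent and have measure~$\frac12$. By (F4) this extends to $\Pow(\omega_1)$ modulo the non-stationary sets, which defines~$m$.

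Let $r_i$ be $1$ on $S_i$ and $-1$ elsewhere. The products $r_F:=\prod_{i\in F}r_i$, for finite $F\sub\Lambda$, are orthonormal with respect to~$m$. By Bessel's inequality, only countably many $F$ satisfy $\int_W r_F\,dm\ne0$. Let $\Lambda(W)$ be their union. For $i$ and $U$ as stated, $1_U\,r_i$ is a linear combination of functions $r_F$ with $i\in F$. Its integral over $W$ is therefore zero, which is~\eqref{half}.
\end{proof}

The terms `null' and `almost everywhere' will refer to~$m$. Given a function $g_\alpha\colon\omega_1\to\omega_1$ and a set $Y\sub\omega_1$, we write
$$H_\alpha(Y):=\{\,\delta<\omega_1\mid Y\cap[\delta,g_\alpha(\delta))\ne\es\,\}.$$

\begin{lemma}\label{windows}
There is a sequence $(g_\alpha\mid\alpha<\chi)$ of such functions, with $|\chi|\le\theta$ and $g_\alpha(\delta)>\delta$ throughout, that satisfies the following:
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item If $\alpha<\beta$, then $g_\alpha\le g_\beta$ almost everywhere.
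\item For every uncountable $Y\sub\omega_1$ there is an $\alpha$ with $m(H_\alpha(Y))>0$.
\item Every countable subset of $\chi$ has an upper bound in~$\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $g_\alpha$ is defined for all $\alpha<\beta$. If there is an uncountable $Y$ such that all these $H_\alpha(Y)$ are null, put $g_\beta(\delta):=\min(Y\sm\delta)+1$. Then $g_\beta>g_\alpha$ outside~$H_\alpha(Y)$, and $H_\beta(Y)=\omega_1$. No $Y$ is used twice, so the recursion stops at some $\chi$ with $|\chi|\le\theta$. Then (i) and (ii) hold.

If (iii) fails, then $\chi$ has a countable cofinal subset. Let $g$ be the pointwise supremum of the corresponding functions. By~(i), every $g_\alpha$ is at most $g$ almost everywhere. Choose a club $C$ such that $g(\delta)<\delta'$ for all $\delta<\delta'$ in~$C$. The uncountable set $\{\,g(\delta)\mid\delta\in C\,\}$ misses $[\delta,g(\delta))$ for every $\delta\in C$, contradicting~(ii).
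\end{proof}

We may assume that $\Lambda=\chi\times\theta$. For $\alpha<\chi$, let $\NN_\alpha$ be the ideal generated by the null sets and the sets $S_{(\beta,\xi)}$ with $\beta>\alpha$, and put
$$\K_\alpha:=\{\,Y\sub\omega_1\mid H_\alpha(Y)\in\NN_\alpha\,\}.$$
As $H_\alpha$ preserves unions, $\K_\alpha$ is an ideal. For $\alpha<\beta$ we have $\NN_\beta\sub\NN_\alpha$, and $H_\alpha(Y)\sub H_\beta(Y)$ up to a null set. Hence $\K_\beta\sub\K_\alpha$.

The \emph{depth} $d(Y)$ of $Y$ is the least $\alpha$ with $Y\notin\K_\alpha$. If there is none, we put $d(Y):=\infty$, which we regard as greater than every ordinal. Thus $\K_\alpha$ consists of the sets of depth greater than~$\alpha$, and
$$d(Y\cup Z)=\min\{d(Y),d(Z)\}.$$
Note that smaller sets lie deeper.

\begin{lemma}\label{depth}
A set $Y\sub\omega_1$ has depth $\infty$ if and only if it is countable.
\end{lemma}

\begin{proof}
If $Y$ is countable, then every $H_\alpha(Y)$ is bounded and hence null. If not, some $W=H_{\alpha_0}(Y)$ has positive measure. By Lemma~\ref{windows}\,(iii) there is an $\alpha\ge\alpha_0$ such that $\Lambda(W)$ contains no $(\beta,\xi)$ with $\beta>\alpha$. By~\eqref{half}, removing from $W$ any $k$ of the sets $S_{(\beta,\xi)}$ with $\beta>\alpha$ leaves a set of measure $2^{-k}m(W)>0$. Hence $W\notin\NN_\alpha$, and so $H_\alpha(Y)\notin\NN_\alpha$.
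\end{proof}

The following lemma is our substitute for generic sets.

\begin{lemma}\label{split}
Let $\beta<\chi$, and let $\Y$ be a family of fewer than $\theta$ subsets of~$\omega_1$. Then there is a set $G$ with $d(G)\ge\beta$ such that every $Y\in\Y$ with $d(Y)\le\beta$ satisfies $d(Y\cap G)\le\beta$ and $d(Y\sm G)\le\beta$.
\end{lemma}

\begin{proof}
The countable sets $\Lambda(H_\beta(Y))$ with $Y\in\Y$ have a union of size less than~$\theta$. Choose $\xi$ so that $(\beta,\xi)$ lies outside this union, and put $S:=S_{(\beta,\xi)}$. Let $C$ be a club such that the intervals $[\delta,g_\beta(\delta))$ with $\delta\in C$ are disjoint, and let $G$ be the union of those with $\delta\in C\cap S$. Then for every $Y\sub\omega_1$ the equations
$$H_\beta(Y\cap G)=H_\beta(Y)\cap S\qquad\text{and}\qquad H_\beta(Y\sm G)=H_\beta(Y)\sm S$$
hold on~$C$, and hence up to null sets.

For $\alpha<\beta$ we thus have $H_\alpha(G)\sub H_\beta(G)\sub S$ up to null sets, and $S\in\NN_\alpha$. So $d(G)\ge\beta$.

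Now let $Y\in\Y$ and $W:=H_\beta(Y)$. Suppose that $Y\cap G$ or $Y\sm G$ lies in~$\K_\beta$. Then $W\cap U\cap S$ or $(W\cap U)\sm S$ is null, where $U$ is the complement of some finite union of sets $S_{(\gamma,\eta)}$ with $\gamma>\beta$. By~\eqref{half}, $W\cap U$ is null. So $W\in\NN_\beta$, and $d(Y)>\beta$.
\end{proof}

\subsection{Balanced families}

For $X,Y\sub\omega_1$ write
$$X\prec Y\quad:\Longleftrightarrow\quad d(Y\sm X)<d(X\sm Y).$$
This relation is irreflexive, is reversed by taking complements, and is unaffected by countable changes to $X$ or~$Y$. It also has the following properties:
\begin{itemize}\itemsep=0pt
\item[\rm (P1)] If $X\sub Y$ and $Y\sm X$ is uncountable, then $X\prec Y$.
\item[\rm (P2)] If $X\prec Y\sub Y'$, then $X\prec Y'$.
\item[\rm (P3)] If $X\prec Y$, this remains true when $X$ or $Y$ is changed on a set of depth greater than $d(Y\sm X)$.
\item[\rm (P4)] If $X\prec Y\prec Z$, then $X\prec Z$.
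\end{itemize}
The first three are immediate. For~(P4), let $\alpha$ be the smaller of $d(Y\sm X)$ and $d(Z\sm Y)$. Modulo $\K_\alpha$ we have $X\sub Y\sub Z$, and one of these inclusions is strict. Hence $d(Z\sm X)\le\alpha<d(X\sm Z)$.

Call $\A\sub\Pow(\omega_1)$ \emph{balanced} if no two of its members are related by~$\prec$.

\begin{lemma}\label{extend}
Let $\A$ be balanced, with $|\A|<\theta$. Let $I\sub X\sub\omega_1$ be such that no $A\in\A$ satisfies $A\prec I$ or $X\prec A$. Then $\A\cup\{B\}$ is balanced for some $B$ with $I\sub B\sub X$.
\end{lemma}

\begin{proof}
If no $A\in\A$ satisfies $A\prec X$, take $B:=X$. If none satisfies $I\prec A$, take $B:=I$. Otherwise choose $A_0,A_1\in\A$ with $A_0\prec X$ and $I\prec A_1$ so that
$$\beta:=d(X\sm A_0)\qquad\text{and}\qquad\gamma:=d(A_1\sm I)$$
are as small as possible. Complementing all the sets interchanges the roles of $\beta$ and~$\gamma$, so we may assume that $\gamma\le\beta$.

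Apply Lemma~\ref{split} to $\beta$ and the sets $X\sm A$ and $A\sm I$ with $A\in\A$. With the set $G$ it provides, put
$$B:=I\cup(X\sm G).$$
Then $d(X\sd B)\ge\beta$. We have to show that $d(A\sm B)=d(B\sm A)$ for every $A\in\A$.

Suppose first that $\alpha:=d(A\sd X)$ is less than~$\beta$. Then $A\not\prec X$ by the minimality of~$\beta$, and $X\not\prec A$ by assumption. So $A\sm X$ and $X\sm A$ both have depth~$\alpha$. As $d(X\sd B)>\alpha$, so do $A\sm B$ and $B\sm A$.

Suppose now that $d(A\sd X)\ge\beta$. Then $d(A\sd B)\ge\beta$, so it suffices to show that $B\sm A$ and $A\sm B$ have depth at most~$\beta$. Since
$$B\sm A\supe(X\sm A)\sm G\qquad\text{and}\qquad A\sm B\supe(A\sm I)\cap G,$$
this follows from the choice of $G$ once we know that $X\sm A$ and $A\sm I$ have depth at most~$\beta$. If $d(X\sm A)>\beta$, then $X\not\prec A$ gives $d(A\sd X)>\beta$, so $A_0\prec A$ by~(P3). If $d(A\sm I)>\beta$, then $A\not\prec I$ gives $d(A\sd I)>\beta\ge\gamma$, so $A\prec A_1$ by~(P3). Both are impossible, because $\A$ is balanced.
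\end{proof}

\begin{proposition}\label{tau}
There are a sign function $\tau$ on $\omega_1$ modulo the countable sets, and a partition of $\omega_1$ into uncountable sets $L$ and~$L'$, such that $\tau(L)=\tau(L')=0$.
\end{proposition}

\begin{proof}
Lemma~\ref{split}, applied with $\Y=\{\omega_1\}$ and $\beta=d(\omega_1)$, gives a partition of $\omega_1$ into sets $L,L'$ of depth~$\beta$. These are uncountable, and $\{L,L'\}$ is balanced.

Starting from this family we consider all the pairs $I\sub X$ in a sequence of length~$\theta$, adding at most one set at each step and taking unions at limits. If the current family has a member $A\prec I$, then by (P4) we may apply Lemma~\ref{extend} to the pair $\es\sub I$. If it has a member $A$ with $X\prec A$, we apply the lemma to $X\sub\omega_1$. Otherwise we apply it to $I\sub X$. The result is a balanced family $\A$ such that
\begin{equation}\label{dense}
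\text{for all $I\sub X$, some $B\in\A$ satisfies $B\sub I$ or $I\sub B\sub X$ or $X\sub B$.}
\end{equation}

Put $\tau(X):=0$ if $X\sd A$ is countable for some $A\in\A$, put $\tau(X):=-1$ if $X\prec A$ for some $A\in\A$, and put $\tau(X):=1$ if $A\prec X$ for some $A\in\A$. At most one of these cases occurs, by (P4) and since $\A$ is balanced. At least one occurs, by (P1) and \eqref{dense} with $I=X$.

Statements (S1) and (S2) follow from (P1) and~(P2). For (SM) we may assume that $\tau(I)=-1$ and $\tau(X)=1$. Then (S1) excludes the first and the last alternative in~\eqref{dense}.
\end{proof}

\section{Countable differences}\label{countable}

Throughout this section, $E$ is a set of size~$\aleph_1$, and $\Phi\colon\Pow(E)\to\Pow(\omega_1)$ is a surjective homomorphism of Boolean algebras such that all the members of the ideal
$$\J:=\{\,P\sub E\mid\Phi(P)\text{ is countable}\,\}$$
are countable. Call such a map $\Phi$ \emph{admissible}. The identity on $\Pow(\omega_1)$ is an example, but in general $\Phi$ need not preserve infinite unions.

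Surjectivity has two consequences. First, sets can be \emph{lifted} into intervals: if $P\sub P'$ and $\Phi(P)\sub Q\sub\Phi(P')$, then some set between $P$ and $P'$ has image~$Q$, namely $P\cup(Z\cap P')$ for any $Z$ with $\Phi(Z)=Q$. Second, and as a result, the image of a singleton has at most one element. In particular, $\J$ contains the finite sets.

For $f,g\colon\N\to\Z$ write $f\lesssim g$ if $f-g$ is bounded above, and $f\approx g$ if $f-g$ is bounded. Our aim is the following.

\begin{proposition}\label{weights}
There are sequences $\varphi(P)\colon\N\to\N$, one for every $P\in\J$, with the following properties:
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item If $P\sub P'\in\J$, then $\varphi(P')-\varphi(P)$ is bounded when $P'\sm P$ is finite, and tends to $\infty$ otherwise.
\item For all $N\in\J$ and $Y\in\Pow(E)\sm\J$ there is a $P\in\J$ with $P\sub Y$ such that $\varphi(P)-\varphi(N)$ tends to~$\infty$.
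\item Let $P\sub P'\in\J$, let $b\colon\N\to\Z$, and let $\varepsilon=\pm1$. If $\limsup\,(b+\varepsilon\varphi(Z))$ is $-\infty$ for one of $Z=P$ and $Z=P'$, and $\infty$ for the other, then it is finite for some $Z$ with $P\sub Z\sub P'$.
\end{enumerate}
\end{proposition}

The sequence $\varphi(P)$ will be the sum of two terms. The first is responsible for~(i), and the second for~(ii).

\subsection{Weighing countable sets}

Identify $E$ with $\omega_1$ for the moment, and take injections $e_\delta$ as in~(F3). For $P\in\J$ choose a $\delta<\omega_1$ with $P\sub\delta$, and put
$$c(P)(n):=|\{\,x\in P\mid e_\delta(x)<n\,\}|.$$
Up to $\approx$ this does not depend on~$\delta$. Note that $c(P)(n)\le n$.

For the second term, choose non-decreasing functions $u_\delta\colon\N\to\N$ for $\delta<\omega_1$, recursively by diagonalization, so that
\begin{equation}\label{caps}
u_\delta(n)-u_\gamma(n)-n\to\infty\qquad\text{whenever }\gamma<\delta.
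\end{equation}
For every limit ordinal $\delta<\omega_1$ fix a sequence $\delta_0<\delta_1<\dots$ with supremum~$\delta$.

Let $Q\sub\omega_1$ be countable, and let $\delta<\omega_1$ be a limit ordinal. If there is a $j$ such that $Q\cap[\delta_j,\delta_n)$ is finite for all~$n$, put
$$\psi_\delta(Q)(n):=\min\big\{u_\delta(n),\ |Q\cap[\delta_j,\delta_n)|\big\}.$$
Up to $\approx$ this does not depend on~$j$. If there is no such~$j$, say that $Q$ \emph{saturates}~$\delta$, and put $\psi_\delta(Q):=u_\delta$.

Thus, $Q$ saturates $\delta$ precisely when $\delta$ is a limit of smaller limit points of~$Q$. If $\delta$ is not a limit point of~$Q$, then $\psi_\delta(Q)\approx0$. If $Q\sub Q'$, then $\psi_\delta(Q)\lesssim\psi_\delta(Q')$, and $\psi_\delta(Q)\approx\psi_\delta(Q')$ unless $\delta$ is a limit point of $Q'\sm Q$.

If $Q$ saturates no ordinal, it has only finitely many limit points. Otherwise it saturates a greatest ordinal~$\delta$, since the saturated ordinals form a closed bounded set. Then $Q$ has only finitely many limit points above~$\delta$, and $\psi_\gamma(Q)\lesssim u_\delta=\psi_\delta(Q)$ for all limits $\gamma<\delta$. In either case, the pointwise maximum of finitely many of the sequences $\psi_\gamma(Q)$ is a least upper bound, with respect to~$\lesssim$, for all of them. Denote such a maximum by~$\psi(Q)$, and define
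$$\varphi(P):=c(P)+\psi(\Phi(P)).$$

\begin{proof}[Proof of Proposition~\ref{weights}\,{\rm(i)} and~{\rm(ii)}]
Statement (i) holds with $c$ in place of~$\varphi$. Moreover, $\psi$ is monotone with respect to~$\lesssim$, and finite changes to $Q$ preserve $\psi(Q)$ up to~$\approx$. As $\Phi$ maps finite sets to finite sets, (i) follows.

For~(ii), choose $\gamma<\omega_1$ with $\Phi(N)\sub\gamma$. Then $\varphi(N)(n)-u_\gamma(n)-n$ is bounded above. The uncountable set $\Phi(Y)$ has a subset $Q$ of order type $\omega^2$ whose supremum $\delta$ exceeds~$\gamma$. Lift $Q$ to a set $P\sub Y$. Then $P\in\J$, and $\varphi(P)\gtrsim u_\delta$ because $Q$ saturates~$\delta$. Now apply~\eqref{caps}.
\end{proof}

\subsection{Intermediate values}

We first prove an intermediate value theorem for sequences whose terms each depend on only finitely much information about a set and its image.

\begin{lemma}\label{ivt}
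Let $Y\in\J$. For each $n\in\N$ let $f_n\colon\Pow(Y)\to\Z$ be a function, and let $F_n\sub E$ and $F'_n\sub\omega_1$ be finite sets, such that for all $W\sub W'\sub Y$
\begin{equation}\label{lip}
0\ \le\ f_n(W')-f_n(W)\ \le\ |(W'\sm W)\cap F_n|+|\Phi(W'\sm W)\cap F'_n|.
\end{equation}
If $\limsup f_n(\es)=-\infty$ and $\limsup f_n(Y)=\infty$, then $\limsup f_n(W)$ is finite for some $W\sub Y$.
\end{lemma}

\begin{proof}
Suppose not. Call $W\sub Y$ \emph{low} if $f_n(W)\to-\infty$. By our assumption, $W$ is low as soon as the numbers $f_n(W)$ are bounded above. By~\eqref{lip}, adding one point to $W$ raises each $f_n(W)$ by at most~$2$. We first show the following:
\begin{equation}\tag{$*$}
\text{If $W$ is low, $D\sub Y$, and $\Phi(D)$ is finite, then $W\cup D$ is low.}
\end{equation}

For $Z\sub D$ put $f'_n(Z):=f_n(W\cup(Z\cap F_n))$. By~\eqref{lip}, this differs from $f_n(W\cup Z)$ by at most~$|\Phi(D)|$. Let $t:=\max_n f_n(W)$. Each $f'_n$ depends on only finitely many points, so by Zorn's lemma there is a maximal $Z\sub D$ with $f'_n(Z)\le t$ for all~$n$. Then $W\cup Z$ is low, so there is an $n_0$ with $f'_n(Z)\le t-2$ for all $n\ge n_0$. Any point of $D\sm Z$ outside $\bigcup_{n<n_0}F_n$ could be added to~$Z$. Hence $D\sm Z$ is finite, and $W\cup D$ is low. This proves~$(*)$.

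As $\es$ is low but $Y$ is not, $\Phi(Y)$ is infinite by~$(*)$. Enumerate it as $x_0,x_1,\dots$, and choose disjoint sets $D_k\sub Y$ with $\Phi(D_k)=\{x_k\}$. Let $s:=\max_n f_n(\es)$, and define sets $\es=W_0\sub W_1\sub\dots$ as follows. If there is a $D\sub D_k$ such that
\begin{equation}\label{step}
\Phi(D)=\{x_k\}\qquad\text{and}\qquad f_n(W_k\cup D)\le s\ \text{ for all }n,
\end{equation}
put $W_{k+1}:=W_k\cup D$ for one such~$D$. If not, put $W_{k+1}:=W_k$ and say that $k$ is \emph{skipped}.

Let $W:=\bigcup_k W_k$. Since $\Phi(W)\cap\{x_k\}=\Phi(W\cap D_k)$, the set $\Phi(W)$ consists of those $x_k$ for which $k$ is not skipped. For fixed $n$ and large~$k$, therefore, $W\sm W_k$ misses $F_n$ and its image misses~$F'_n$, so that $f_n(W)=f_n(W_k)\le s$. Thus $W$ is low. By~$(*)$, the set $\Phi(Y\sm W)$ is infinite. In other words, infinitely many $k$ are skipped.

Choose $n_1$ so that $f_n(W)\le s-2$ for all $n\ge n_1$. Choose a skipped $k$ so large that $D_k\cap F_n=\es$ and $x_k\notin F'_n$ for all $n<n_1$. By~$(*)$, the set $W_k\cup D_k$ is low, so there is an $n_2\ge n_1$ with $f_n(W_k\cup D_k)\le s$ for all $n\ge n_2$. Obtain $D$ from $D_k$ by deleting every point $x\in\bigcup_{n<n_2}F_n$ with $\Phi(\{x\})=\es$. Then $\Phi(D)=\{x_k\}$. Moreover, $D$ has at most one point in $\bigcup_{n<n_2}F_n$, because distinct singletons have disjoint images.

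For $n<n_1$ we now have $f_n(W_k\cup D)=f_n(W_k)\le s$. For $n_1\le n<n_2$ we have $f_n(W_k\cup D)\le f_n(W_k)+2\le f_n(W)+2\le s$. For $n\ge n_2$ we have $f_n(W_k\cup D)\le f_n(W_k\cup D_k)\le s$. So $D$ satisfies~\eqref{step}, although $k$ was skipped. This is a contradiction.
\end{proof}

Saturation is not a finite condition, so the lemma does not apply to $\varphi$ directly. We first cut the given interval into finitely many pieces. Call an inclusion $Q\sub Q'$ of countable subsets of $\omega_1$ \emph{simple} if $\psi(Q)\approx\psi(Q')$ or $Q'\sm Q$ has order type~$\omega$.

\begin{lemma}\label{simple}
Any two countable sets $Q\sub Q'\sub\omega_1$ are joined by a finite chain of simple inclusions.
\end{lemma}

\begin{proof}
A set with only finitely many limit points is a disjoint union of a finite set and finitely many sets of order type~$\omega$. It can therefore be added in finitely many simple steps. This settles the case that $Q'$ saturates no ordinal.

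Otherwise, let $\delta$ be the greatest ordinal saturated by~$Q'$. If $Q$ saturates~$\delta$, let $R:=\es$. If not, there are $n_0<n_1<\dots$ such that $Q'\sm Q$ has infinitely many points in each interval $[\delta_{n_i},\delta_{n_i+1})$. In that case pick $u_\delta(n_{i+1})+1$ of these points from the $i$th interval, for every~$i$, and let $R$ be the set of all the points picked. It has order type~$\omega$.

In both cases $Q\sub Q\cup R$ is simple, and $\psi_\delta(Q\cup R)\approx u_\delta$. Next we add all of $Q'\cap\delta$. Up to $\approx$ this affects only the sequences $\psi_\gamma$ with $\gamma\le\delta$, and these remain $\lesssim u_\delta$. So this step is simple too. What is left of $Q'$ has only finitely many limit points.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{weights}\,{\rm(iii)}]
Join $\Phi(P)$ to $\Phi(P')$ as in Lemma~\ref{simple}, and lift this chain to one from $P$ to~$P'$. If the upper limit is infinite for every member of the lifted chain, it changes sign between two consecutive members. We may thus assume that the inclusion of $Q:=\Phi(P)$ in $Q':=\Phi(P')$ is simple.

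Let $Y:=P'\sm P$. We shall find functions $p_n\colon\Pow(Y)\to\N$ that satisfy \eqref{lip} and
\begin{equation}\label{model}
(p_n(W))_{n\in\N}\approx\varphi(P\cup W)\qquad\text{for every }W\sub Y.
\end{equation}
Let $e$ be the injection used to define~$c(P')$, and put $F_n:=\{\,x\in Y\mid e(x)<n\,\}$.

If $\psi(Q)\approx\psi(Q')$, then $\psi$ is constant up to $\approx$ between $Q$ and~$Q'$. We can then take $p_n(W):=\varphi(P)(n)+|W\cap F_n|$ and $F'_n:=\es$.

Otherwise $\Phi(Y)=Q'\sm Q$ has order type~$\omega$. Let $\delta$ be its supremum, which is its only limit point. Adding a subset of $\Phi(Y)$ to $Q$ affects, up to~$\approx$, no $\psi_\gamma$ other than~$\psi_\delta$. Since $\psi(Q)\not\approx\psi(Q')$, the set $Q$ does not saturate~$\delta$. So there is a $j$ such that $Q'\cap[\delta_j,\delta_n)$ is finite for all~$n$. Let $F'_n$ be this finite set, and put
\begin{align*}
q_n(W)&:=\min\big\{u_\delta(n),\ |(Q\cup\Phi(W))\cap F'_n|\big\},\\
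p_n(W)&:=c(P)(n)+|W\cap F_n|+\max\big\{\psi(Q)(n),\ q_n(W)\big\}.
\end{align*}
Then \eqref{lip} holds for the~$p_n$, and so does \eqref{model}, because $(q_n(W))_{n\in\N}\approx\psi_\delta(Q\cup\Phi(W))$.

If $\varepsilon=1$, apply Lemma~\ref{ivt} to $f_n(W):=b(n)+p_n(W)$ and take $Z:=P\cup W$. If $\varepsilon=-1$, apply it to $f_n(W):=b(n)-p_n(Y\sm W)$ and take $Z:=P'\sm W$.
\end{proof}

\section{Construction of the matroids}\label{proofs}

Fix $\tau$, $L$ and $L'$ as in Proposition~\ref{tau}.

\begin{lemma}\label{assemble}
Let $\Phi\colon\Pow(E)\to\Pow(\omega_1)$ be admissible, with ideal~$\J$. Choose a representative from every $\J$-class on which $\tau\circ\Phi$ vanishes. Then there is a sign function $\sigma$ on $E$ modulo the finite sets that vanishes at all these representatives, and vanishes only where $\tau\circ\Phi$ does.
\end{lemma}

\begin{proof}
If $\tau(\Phi(Z))\ne0$, put $\sigma(Z):=\tau(\Phi(Z))$. Otherwise let $T$ represent the $\J$-class of~$Z$, and put
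$$\ell(Z):=\limsup\big(\varphi(Z\sm T)-\varphi(T\sm Z)\big).$$
Let $\sigma(Z)$ be $-1$, $0$ or $1$ according as $\ell(Z)$ is~$-\infty$, finite or~$\infty$. Clearly $\sigma(T)=0$.

Consider sets $Z\sub Z'$ on both of which $\tau\circ\Phi$ vanishes. By (S2) for~$\tau$, they lie in the same $\J$-class. By Proposition~\ref{weights}\,(i), the sequence defining $\ell(Z')$ minus that defining $\ell(Z)$ is bounded if $Z'\sm Z$ is finite, and tends to $\infty$ otherwise. Together with (S1) for~$\tau$, this implies (S1) and (S2) for~$\sigma$.

To prove~(SM), let $I\sub X$ satisfy $\sigma(I)=-1$ and $\sigma(X)=1$. Then $\tau(\Phi(I))\le0\le\tau(\Phi(X))$. By (SM) for $\tau$ and lifting, there is a set $Z$ with $I\sub Z\sub X$ and $\tau(\Phi(Z))=0$. Let $T$ represent its $\J$-class.

We first move $X$ and $I$ into this class. If $X\sm Z\notin\J$, then also $(X\sm Z)\sm T\notin\J$. By Proposition~\ref{weights}\,(ii), this set has a subset $P\in\J$ with $\varphi(P)-\varphi(T\sm Z)\to\infty$. Then $\ell(Z\cup P)=\infty$, and we replace $X$ by~$Z\cup P$. Similarly, if $Z\sm I\notin\J$, then $(Z\sm I)\cap T$ has a subset $N\in\J$ with $\varphi(N)-\varphi(Z\sm T)\to\infty$. Then $\ell(Z\sm N)=-\infty$, and we replace $I$ by~$Z\sm N$.

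Now $I$ and $X$ lie in the class of~$T$, with $\ell(I)=-\infty$ and $\ell(X)=\infty$. Let $V:=I\cup(X\sm T)$. If $\ell(V)$ is finite, we are done. If $\ell(V)=\infty$, note that the sets between $I$ and $V$ all agree on~$T$. So Proposition~\ref{weights}\,(iii), applied to $I\sm T\sub X\sm T$ with $\varepsilon=1$ and $b=-\varphi(T\sm I)$, yields a set between $I$ and $V$ on which $\ell$ is finite. If $\ell(V)=-\infty$, we apply it to $T\sm X\sub T\sm I$ with $\varepsilon=-1$ and $b=\varphi(X\sm T)$, and find such a set between $V$ and~$X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zfc}]
Apply Lemma~\ref{assemble} to the identity on~$\Pow(\omega_1)$, with $L$ among the representatives, and then apply Lemma~\ref{matroid}. Every base $B$ of the resulting matroid satisfies $\tau(B)=0$. Since $\tau(L)=0$, and $L$ and $L'$ are uncountable, (S1) and (S2) show that $\tau$ is $-1$ on countable sets and $1$ on their complements. So $B$ and its complement are uncountable.
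\end{proof}

For Theorem~\ref{main} we replace $L'$ by a countable set. The device for this is familiar from topology, where it yields separable normal spaces with uncountable closed discrete subsets~\cite{Heath}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A$ be a countably infinite set disjoint from~$\omega_1$. By (F1) and since $2^{\aleph_0}=2^{\aleph_1}$, it has a free family $(A_Q\mid Q\sub L')$ of subsets. For each $x\in L'$ choose an ultrafilter $\mathcal U_x$ on $A$ that contains $A_Q$ whenever $x\in Q$, and $A\sm A_Q$ whenever $x\notin Q$. Put $E:=A\cup L$, and for $Z\sub E$ let
$$\Phi(Z):=(Z\cap L)\cup\{\,x\in L'\mid Z\cap A\in\mathcal U_x\,\}.$$
This is a homomorphism from $\Pow(E)$ to~$\Pow(\omega_1)$. It is surjective, since $\Phi(X\cup A_Q)=X\cup Q$ for all $X\sub L$ and $Q\sub L'$. If $\Phi(Z)$ is countable, then so are $Z\cap L$ and~$Z$. Thus $\Phi$ is admissible.

We have $\Phi(A)=L'$ and $\Phi(L)=L$. So $A$ and $L$ lie in distinct $\J$-classes on which $\tau\circ\Phi$ vanishes, and we may choose both as representatives in Lemma~\ref{assemble}. We may then include both in the set $\T$ of Lemma~\ref{matroid}. In the uniform matroid obtained, $A$ and $L$ are bases.
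\end{proof}

\section{The converse and remaining problems}\label{converse}

The other half of Corollary~\ref{equivalence} needs no new idea. It combines Higgs's argument~\cite{Higgs} with Baumgartner's method~\cite{Baumgartner} for finding small trees with many branches. We include the proof for completeness.

\begin{proposition}\label{higgs}
Assume that $\cc<\aleph_{\omega_1}$, or that $\cc$ is regular and $0^\#$ does not exist. If $2^{\aleph_0}<2^{\aleph_1}$, then {\rm(EC)} holds.
\end{proposition}

\begin{proof}
Call a cardinal $\rho\ge\aleph_1$ \emph{good} if there are at most $\rho$ subsets of~$\rho$, each of size~$\aleph_1$, such that every subset of $\rho$ of size $\aleph_1$ meets one of them uncountably. We first show that $\cc$ is good.

Trivially $\aleph_1$ is good. If $\aleph_1<\rho<\aleph_{\omega_1}$, then $\rho$ does not have cofinality~$\omega_1$, so each of its subsets of size $\aleph_1$ has an uncountable bounded part. By induction, the uncountable ordinals below $\rho$ carry suitable families, and their union shows that $\rho$ is good. Now suppose that $\cc>\aleph_1$ is regular and $0^\#$ does not exist. By Jensen's covering theorem~\cite{Jech}, every uncountable set of ordinals is then contained in a constructible set of the same size. So every subset of $\cc$ of size $\aleph_1$ lies in a bounded constructible subset of $\cc$ of size~$\aleph_1$, and there are only $\cc$ of those.

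The tree of countable transfinite $0$--$1$ sequences has $\cc$ nodes and $2^{\aleph_1}>\cc$ branches of length~$\omega_1$. As $\cc$ is good, some set of $\aleph_1$ nodes meets more than $\cc$ of these branches uncountably. Its down-closure $T$ has size $\aleph_1$ and contains all those branches. To each of them assign the set of nodes of $T$ that lie on it or lexicographically to its left. These sets are distinct and nested. Hence $\Pow(\omega_1)$ contains a chain of size greater than~$\cc$.

Suppose that some matroid has a countable base $A$ and an uncountable base. Let $Y$ be a subset of the latter that has size $\aleph_1$ and misses~$A$. For every $X\sub Y$, axiom (IM) extends $X$ to a maximal independent subset $X\cup f(X)$ of $X\cup A$, where $f(X)\sub A$. By~(I3), this is a base. As no base properly contains another, $f$ is injective on every chain in~$\Pow(Y)$. But $f$ takes at most $\cc$ values, a contradiction.
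\end{proof}

This argument does need an assumption beyond $2^{\aleph_0}<2^{\aleph_1}$. By work of Mitchell~\cite{Mitchell}, it is consistent that $\cc=\aleph_{\omega_1}<2^{\aleph_1}$ while $\Pow(\omega_1)$ has no chain of size greater than~$\cc$. We do not know whether (EC) holds in such a model.

Nor do we know whether $2^\kappa=2^\lambda$ yields a matroid with bases of sizes $\kappa$ and $\lambda$ for all infinite $\kappa<\lambda$. The main obstacle to extending our proof lies in Section~\ref{countable}, which relies both on the coherent injections of~(F3) and on the fact that the sets to be weighed are countable.

\begin{thebibliography}{10}\small

\bibitem{Baumgartner} J.\,E. Baumgartner, Almost-disjoint sets, the dense set problem and the partition calculus, \emph{Ann. Math. Logic} \textbf{9} (1976), 401--439.

\bibitem{BG} N. Bowler and S. Geschke, Self-dual uniform matroids on infinite sets, \emph{Proc. Amer. Math. Soc.} \textbf{144} (2016), 459--471.

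\bibitem{Axioms} H. Bruhn, R. Diestel, M. Kriesell, R. Pendavingh and P. Wollan, Axioms for infinite matroids, \emph{Adv. Math.} \textbf{239} (2013), 18--46.

\bibitem{GJ} J.\,P. Gollin and A. Jo\'o, Wild generalised truncation of infinite matroids, arXiv:2504.05064 (2025).

\bibitem{Heath} R.\,W. Heath, Separability and $\aleph_1$-compactness, \emph{Colloq. Math.} \textbf{12} (1964), 11--14.

\bibitem{Higgs} D.\,A. Higgs, Equicardinality of bases in B-matroids, \emph{Canad. Math. Bull.} \textbf{12} (1969), 861--862.

\bibitem{Jech} T. Jech, \emph{Set Theory}, 3rd edition, Springer, 2003.

\bibitem{Kunen} K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{Mitchell} W. Mitchell, Aronszajn trees and the independence of the transfer property, \emph{Ann. Math. Logic} \textbf{5} (1972), 21--46.

\bibitem{OpenAI} OpenAI, A counterexample to the infinite matroid packing/covering conjecture, preprint, September 2026, \texttt{github.com/openai/math}.

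\end{thebibliography}

\end{document}
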